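\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\di}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\HL}{\mathcal{HL}(M,J)}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\db}{\bar\partial_{\theta_0}}

\begin{document}

\title[Holomorphic Lee flows and lcK potentials]{Holomorphic Lee flows and lcK potentials on Vaisman-type manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C55, 53C18}
\keywords{locally conformally K\"ahler structure, holomorphic Lee vector field, Vaisman structure, lcK potential}

\begin{abstract}
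We give a short proof of the theorem of Madani, Moroianu and Pilca which parametrizes the locally conformally K\"ahler structures with holomorphic Lee vector field on compact manifolds of Vaisman type. Twisted cohomology is replaced by an explicit integral along the flow of the Lee vector field. The argument also sharpens the theorem: every such structure has a positive potential, the twisted harmonic form in the parametrization is always zero, and one of the two positivity conditions implies the other.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,J)$ be a compact connected complex manifold of complex dimension $n\ge2$. A locally conformally K\"ahler (lcK) structure on it is a pair $(\Omega,\theta)$, where $\Omega=g(J\cdot,\cdot)$ for a Hermitian metric $g$, and $\theta$ is a closed $1$-form with $\di\Omega=\theta\wedge\Omega$. One calls $\theta$ the Lee form and its $g$-dual $T$ the Lee vector field.

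When $\theta$ is parallel and non-zero, the structure is called Vaisman and $(M,J)$ is said to be of Vaisman type. In this case $T$ is holomorphic. The converse fails, as shown by examples of A.~Moroianu, S.~Moroianu and L.~Ornea \cite{mmo}.

In \cite[Theorem 4.11]{mmp}, F.~Madani, A.~Moroianu and M.~Pilca determined all lcK structures with given holomorphic Lee vector field $T$ and given Lee class on a manifold of Vaisman type. Relative to a suitable Vaisman structure $(\Omega_0,\theta_0)$, these are parametrized by a $JT$-invariant function $h$ and a $JT$-invariant twisted harmonic $(0,1)$-form $\alpha$, subject to two inequalities. Their proof, the only one we know of, rests on a decomposition of lcK forms due to N.~Istrati \cite{is2}. This in turn relies on Hodge theory for the twisted Dolbeault complex, on its relation to twisted Bott--Chern cohomology, and on the vanishing of Morse--Novikov cohomology \cite{llmp}.

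In this paper we prove their theorem without any of these tools. If $(\Omega,\theta_0+\di f)$ has Lee vector field $T$, with flow $\varphi_t$, we simply write down the parameter:
\begin{equation}\label{formula}
h=\int_0^\infty \exp\Big(-\int_0^t\theta_0(T)\circ\varphi_s\,\di s\Big)\,e^{-f\circ\varphi_t}\,\di t .
\end{equation}
One estimate (Lemma~\ref{decay}) shows both that $h$ is a potential for $e^{-f}\Omega$ and that the forms $\alpha$ above all vanish. The structures in question thus correspond bijectively to the $JT$-invariant functions $h$ with $\di_{\theta_0}\di^c_{\theta_0}h>0$, taken up to a positive factor (Theorem~\ref{main}). The statement of \cite{mmp} follows at once (Corollary~\ref{original}).

In particular, all these structures have a potential, although by R.~Goto \cite{goto} some lcK metrics on Vaisman-type manifolds have none. Istrati had obtained a positive potential for the examples of \cite{mmo} in \cite[Lemma 2.5]{is1}. Using Hodge theory, she also obtained a potential for metrics invariant under the anti-Lee vector field of a Vaisman structure \cite[Theorem 6.2]{is2}, which covers the case where $T$ is itself the Lee vector field of a Vaisman structure. Integration along a holomorphic circle action was used by L.~Ornea and M.~Verbitsky \cite{ov} to construct new metrics with potential, and the way we pass to the limit in \eqref{formula} is the one familiar from Green currents in complex dynamics \cite{sib}.

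Section~\ref{prel} fixes the notation and lists the classical facts that we quote. In Section~\ref{adapted} we construct the background Vaisman structure. The ideas of that section are those of K.~Tsukada \cite{ts} and of \cite{mmp}, arranged so that neither the uniqueness of the Vaisman Lee vector field nor the convexity of the set of Vaisman Lee forms has to be established first. The new argument occupies Section~\ref{mainsect}. No result of \cite{mmp} is assumed. Statement numbers in \cite{mmp,is1,is2} refer to the arXiv versions.

\section{Preliminaries on lcK and Vaisman structures}\label{prel}

On $1$-forms we put $J\beta:=-\beta\circ J$. Then $JX\ip\sigma=J(X\ip\sigma)$ for every $(1,1)$-form $\sigma$, and $\di J\beta$ has type $(1,1)$ whenever $\beta$ is closed. A real vector field $X$ is holomorphic if $\cL_XJ=0$; in that case $JX$ is holomorphic and commutes with $X$.

The Lee vector field of $(\Omega,\theta)$ is characterized by $T\ip\Omega=J\theta$, or equivalently by $JT\ip\Omega=-\theta$. Hence $\cL_{JT}\Omega=-\di\theta+JT\ip(\theta\wedge\Omega)=0$, so $JT$ is a Killing field of $g$ as soon as $T$ is holomorphic (cf.~\cite{mmo}). We write $\HL$ for the set of holomorphic Lee vector fields of lcK structures on $(M,J)$, and $H^1_{\mathrm{lcK}}(M)$ for the set of de Rham classes of Lee forms of arbitrary lcK structures.

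For a closed $1$-form $\theta$, the operator $\di_\theta:=\di-\theta\wedge\cdot$ has square zero and splits by type as $\partial_\theta+\bar\partial_\theta$. For a real function $h$ we set $\di^c_\theta h:=J\di_\theta h$. The form $\di_\theta\di_\theta^ch=2i\partial_\theta\bar\partial_\theta h$ is real of type $(1,1)$, and $h$ is called a potential for it. Cartan's formula becomes
\begin{equation}\label{cartan}
\cL_X\sigma-\theta(X)\sigma=\di_\theta(X\ip\sigma)+X\ip\di_\theta\sigma .
\end{equation}

From now on $(M,J)$ is of Vaisman type. A Vaisman structure $(\Omega_0,\theta_0)$, with metric $g_0$ and Lee vector field $T_0$, is \emph{normalized} if $\theta_0(T_0)=1$, which can be achieved by rescaling $\Omega_0$. We use two classical properties of normalized Vaisman structures, both of which are also quoted in \cite{mmp}.

\begin{itemize}
\item[(V1)] (\cite{v}) The field $T_0$ is holomorphic, and
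\[\Omega_0=\theta_0\wedge J\theta_0-\di J\theta_0=\di_{\theta_0}\di^c_{\theta_0}1 .\]
Thus $-\di J\theta_0$ is semi-positive, with kernel $\langle T_0,JT_0\rangle$.
\item[(V2)] (see \cite[Lemma 5.2]{toric}) Every $g_0$-harmonic $1$-form is the sum of a constant multiple of $\theta_0$ and an element of
\[\cH^1_0:=\{\eta\text{ harmonic}\mid \di J\eta=0,\ \eta(T_0)=\eta(JT_0)=0\}.\]
\end{itemize}

Beyond these we need only textbook results: on a compact Riemannian manifold the isometry group is compact, closed $1$-forms have harmonic representatives, and Killing fields preserve harmonic forms; and weak solutions of a scalar linear elliptic equation with smooth data are smooth.

\section{Vaisman structures adapted to a Lee vector field}\label{adapted}

Both deformations that we need are covered by the following criterion.

\begin{lemma}\label{crit}
Let $T_1$ be the Lee vector field of a Vaisman structure, and let $\theta$ be a closed $1$-form. Assume that $-\di J\theta$ is semi-positive with kernel $\langle T_1,JT_1\rangle$, that $\theta(JT_1)=0$, and that $\theta(T_1)$ is a positive constant $\lambda$. Then $(\Omega:=\theta\wedge J\theta-\di J\theta,\theta)$ is a normalized Vaisman structure with Lee vector field $T_1/\lambda$.
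\end{lemma}

\begin{proof}
The two summands of $\Omega$ are semi-positive and their kernels meet trivially, so $\Omega>0$. We have $\di\Omega=\theta\wedge\Omega$ and $T_1\ip\Omega=\lambda J\theta$, so the Lee vector field is $T_1/\lambda$ and has length $1$. It preserves $J$ and $\theta$, hence the metric. Being closed and dual to a Killing field, $\theta$ is parallel.
\end{proof}

The next lemma is due to Tsukada \cite{ts}; we follow the proof of \cite[Lemma 3.2]{mmp}.

\begin{lemma}\label{class}
Let $(\Omega_0,\theta_0)$ be a normalized Vaisman structure and $(\Omega,\theta)$ any lcK structure. Then $\theta=\lambda\theta_0+\eta+\di f$ for some constant $\lambda>0$, some $\eta\in\cH^1_0$ and some function $f$.
\end{lemma}

\begin{proof}
By (V2), only the sign of $\lambda$ is in question. Replacing $\Omega$ by $e^{-f}\Omega$, we may assume $f=0$. By (V1), $I:=-\int_M\di J\theta_0\wedge\Omega^{n-1}$ is positive, so $\Omega$ is not closed and $\theta\not\equiv0$. Stokes' theorem now gives
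\[\lambda I=-\int_M\di J\theta\wedge\Omega^{n-1}=(n-1)\int_M\theta\wedge J\theta\wedge\Omega^{n-1}>0.\qedhere\]
\end{proof}

\begin{lemma}\label{average}
Let $K$ be a holomorphic vector field which is Killing for some Riemannian metric, and let $(\Omega_1,\theta_1)$ be a normalized Vaisman structure with Lee vector field $T_1$. Then there is a normalized Vaisman structure $(\Omega_0,\theta_0)$ with Lee vector field $T_1$ such that $\cL_K\theta_0=0$.
\end{lemma}

\begin{proof}
The closure $G$ of the flow of $K$ in the isometry group is a compact connected group of biholomorphisms. As in \cite[Lemma 4.5]{mmp}, let $\theta_0$ be the average of $\theta_1$ over $G$. It is $K$-invariant and of the form $\theta_1+\di f$.

The form $-\di J\theta_0$ is the average of the semi-positive form $-\di J\theta_1$. It is therefore semi-positive, and its kernel is a $J$-invariant subspace of $\langle T_1,JT_1\rangle$ at each point. Its $n$-th power is non-negative and exact, hence zero, so the kernel is all of $\langle T_1,JT_1\rangle$.

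Put $x:=\theta_0(T_1)$ and $y:=(J\theta_0)(T_1)$. Then $\di y=\cL_{T_1}J\theta_0=J\cL_{T_1}\theta_0=J\di x$, so $x+iy$ is holomorphic, hence constant. At a critical point of $f$ we find $x=1$ and $y=0$, and Lemma~\ref{crit} applies.
\end{proof}

The proof of the following lemma shortens that of \cite[Theorem 4.8]{mmp}, where Morse--Novikov cohomology is used to exclude zeros of $T$.

\begin{lemma}\label{positive}
Let $T\in\HL$ and let $(\Omega_0,\theta_0)$ be a normalized Vaisman structure with $\cL_{JT}\theta_0=0$. Then $\theta_0$ and all $\eta\in\cH^1_0$ vanish on $JT$, and the function $a:=\theta_0(T)$ is positive.
\end{lemma}

\begin{proof}
The identity $\cL_{JT}J\theta_0=0$ reads
\begin{equation}\label{ham}
\di a=-JT\ip\di J\theta_0 .
\end{equation}
Let $N$ be the compact set where $a$ attains its minimum $m$. By \eqref{ham} and (V1), we have $JT\in\langle T_0,JT_0\rangle$ along $N$. We also get $T_0(a)=0$, so the flow of $T_0$ preserves $N$.

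Since $JT$ preserves $J$ and $\theta_0$, it is Killing for $g_0$. Hence every harmonic $1$-form takes a constant value on $JT$. For the elements of $\cH^1_0$ this constant is zero, as one sees on $N$.

Now let $(\Omega,\theta)$ be an lcK structure with metric $g$ and Lee vector field $T$, and write $\theta=\lambda\theta_0+\eta+\di f$ as in Lemma~\ref{class}. Evaluating $\theta(JT)=0$ at a critical point of $f$ shows that the constant $\theta_0(JT)$ is zero. Therefore $T=mT_0$ along $N$. At a maximum point of $f|_N$ we have $T_0(f)=0$, and so
\[m\,g(T_0,T_0)=g(T,T_0)=\theta(T_0)=\lambda>0.\qedhere\]
\end{proof}

\begin{proposition}\label{exist}
For $T\in\HL$ and $\mu\in H^1_{\mathrm{lcK}}(M)$ there is a normalized Vaisman structure $(\Omega_0,\theta_0)$ with $[\theta_0]=\mu$ and $\theta_0(JT)=0$. Every such structure satisfies $\theta_0(T)>0$.
\end{proposition}

\begin{proof}
Lemma~\ref{average} provides a normalized Vaisman structure with $JT$-invariant Lee form $\theta_1$. By Lemma~\ref{class} applied to this structure, $\mu$ contains a form $\theta_0=\lambda\theta_1+\eta$ with $\lambda>0$ and $\eta\in\cH^1_0$. As $\di J\theta_0=\lambda\,\di J\theta_1$, Lemma~\ref{crit} applies to $\theta_0$, and Lemma~\ref{positive} for $\theta_1$ gives $\theta_0(JT)=0$. The last assertion also follows from Lemma~\ref{positive}, because $\cL_{JT}\theta_0=\di(\theta_0(JT))=0$.
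\end{proof}

\section{LcK structures with prescribed holomorphic Lee vector field}\label{mainsect}

Fix $T$, $\mu$ and $(\Omega_0,\theta_0)$ as in Proposition~\ref{exist}. We abbreviate
\[D:=\di_{\theta_0},\qquad D^c:=\di^c_{\theta_0},\qquad a:=\theta_0(T),\qquad A:=a-\cL_T,\]
and put $m:=\min_Ma>0$. On functions, $Ah=ah-T(h)=-(Dh)(T)$. Since $Ah=ah$ at the extrema of a real function $h$, we have
\begin{equation}\label{max}
Ah>0\ \Longrightarrow\ h>0,\qquad\qquad Ah=0\ \Longrightarrow\ h=0 .
\end{equation}

The flow $\varphi_t$ of $T$ acts on differential forms by the twisted pull-back
\[P_t\sigma:=w_t\,\varphi_t^*\sigma,\qquad w_t:=\exp\Big(-\int_0^ta\circ\varphi_s\,\di s\Big)\le e^{-mt}\qquad(t\ge0).\]
Directly from the definition, $P_tP_s=P_{t+s}$ and $\frac{\di}{\di t}P_t=-P_tA$. Since $\cL_T\theta_0=\di a$, we have $\varphi_t^*\theta_0=\theta_0-\di\log w_t$, which says that $P_t$ commutes with $D$. As $\varphi_t$ is holomorphic, $P_t$ preserves types and the positivity of $(1,1)$-forms, and it commutes with $D^c$ and $\db$ as well.

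The derivatives of $\varphi_t$ may grow exponentially, so the decay of $w_t$ does not give a pointwise estimate for $P_t$ on forms. Positivity does give an integral one.

\begin{lemma}\label{decay}
For every real $(1,1)$-form $\sigma$, we have $P_t\sigma\to0$ in $L^1$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Choose $C$ with $-C\Omega_0\le\sigma\le C\Omega_0$. Then $-CP_t\Omega_0\le P_t\sigma\le CP_t\Omega_0$, so $|P_t\sigma|_{g_0}$ is bounded by a fixed multiple of the trace of $P_t\Omega_0$. Now $P_t\Omega_0=P_tDD^c1=DD^cw_t$. Integrating by parts twice, we get
\[\int_MP_t\Omega_0\wedge\Omega_0^{n-1}=\int_M DD^cw_t\wedge\Omega_0^{n-1}=\int_Mw_t\,\rho=O(e^{-mt}),\]
where $\rho$ is a smooth form of top degree independent of $t$.
\end{proof}

In the next statement, the easy implication (b)$\Rightarrow$(a) is the computation of \cite[Lemma 4.7]{mmp}. For metrics already known to have a potential, the equation $Ah=u$ and the first half of \eqref{max} appear in \cite[Proposition 4.12]{mmp}. The point here is that solving this equation \emph{produces} a potential.

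\begin{lemma}\label{potential}
For a real $(1,1)$-form $\sigma$ and a real function $u$, the following are equivalent:
\begin{itemize}
\item[(a)] $D\sigma=0$ and $JT\ip\sigma=Du$;
\item[(b)] $\sigma=DD^ch$ and $u=Ah$ for a smooth real function $h$ with $JT(h)=0$.
\end{itemize}
The function $h$ is unique.
\end{lemma}

\begin{proof}
Uniqueness follows from \eqref{max}. Assume (b). Then $D\sigma=0$, and since $\cL_{JT}D^ch=0$ and $\theta_0(JT)=0$, formula \eqref{cartan} gives
\[JT\ip\sigma=-D\big((D^ch)(JT)\big)=-D\big((Dh)(T)\big)=Du .\]

Assume (a). Then $T\ip\sigma=-J(JT\ip\sigma)=-D^cu$, so $A\sigma=DD^cu$ by \eqref{cartan}. Consequently
\[\sigma-P_t\sigma=\int_0^tP_sA\sigma\,\di s=DD^ch_t,\qquad\text{where }h_t:=\int_0^tP_su\,\di s .\]
Since $|P_su|\le e^{-ms}\max|u|$, the functions $h_t$ converge uniformly to a continuous function $h$. By Lemma~\ref{decay}, $\sigma=DD^ch$ in the sense of currents. The $g_0$-trace of this identity is a scalar elliptic equation for $h$, whose principal part is that of the Laplacian, so $h$ is smooth.

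Differentiating $P_th=h-h_t$ at $t=0$ gives $Ah=u$. Finally, $JT$ preserves $T$ and $\theta_0$, so it commutes with $A$. Hence
\[A(JT(h))=JT(u)=(Du)(JT)=\sigma(JT,JT)=0,\]
and $JT(h)=0$ by \eqref{max}.
\end{proof}

Let $\db^*$ be the formal adjoint of $\db$ for the $L^2$ product $(\cdot,\cdot)$ of $g_0$. We denote by $\cH^{0,q}_{JT}$ the space of $JT$-invariant $(0,q)$-forms in the kernel of $\db\db^*+\db^*\db$. As $M$ is compact, such forms are annihilated by both $\db$ and $\db^*$.

\begin{lemma}\label{vanish}
The spaces $\cH^{0,0}_{JT}$ and $\cH^{0,1}_{JT}$ are zero.
\end{lemma}

\begin{proof}
The vector field $Z:=T+iJT$ has type $(0,1)$, and $\cL_Z-\theta_0(Z)$ coincides with $-A$ on $JT$-invariant forms. For $b\in\cH^{0,0}_{JT}$ we get $Ab=-(\db b)(Z)=0$, so the real and imaginary parts of $b$ vanish by \eqref{max}.

For $\alpha\in\cH^{0,1}_{JT}$, the $(0,1)$-part of \eqref{cartan} with $X=Z$ reads $-A\alpha=\db(\alpha(Z))$. Therefore
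\[\frac{\di}{\di t}(P_t\alpha,\alpha)=\big(\db P_t(\alpha(Z)),\alpha\big)=0 .\]
On the other hand, $i\,\overline{P_t\alpha}\wedge P_t\alpha=w_t\,P_t(i\bar\alpha\wedge\alpha)$ tends to $0$ in $L^1$ by Lemma~\ref{decay}. This means that $P_t\alpha\to0$ in $L^2$, so $(\alpha,\alpha)=\lim_{t\to\infty}(P_t\alpha,\alpha)=0$.
\end{proof}

The classification is now a matter of reading Lemma~\ref{potential} for positive forms.

\begin{theorem}\label{main}
Let $(M,J)$ be a compact manifold of Vaisman type, $T\in\HL$ and $\mu\in H^1_{\mathrm{lcK}}(M)$. There exists a normalized Vaisman structure $(\Omega_0,\theta_0)$ with $[\theta_0]=\mu$ and $\theta_0(JT)=0$. Given any such structure, consider the convex cone
\[\mathcal{P}_{JT}:=\{h\in\mathcal{C}^\infty(M,\mathbb{R})\mid JT(h)=0,\ \di_{\theta_0}\di^c_{\theta_0}h>0\},\]
which contains the constant $1$.

$(i)$ For every $h\in\mathcal{P}_{JT}$, both $h$ and $u:=h\theta_0(T)-T(h)$ are positive.

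$(ii)$ The assignment
\begin{equation}\label{map}
h\longmapsto\Big(\frac1u\,\di_{\theta_0}\di^c_{\theta_0}h,\ \theta_0-\frac{\di u}{u}\Big)
\end{equation}
maps $\mathcal{P}_{JT}$ onto the set of lcK structures with Lee vector field $T$ and Lee class $\mu$. Two functions have the same image exactly when their ratio is a positive constant.
\end{theorem}

\begin{proof}
The Vaisman structure is given by Proposition~\ref{exist}.

$(i)$ The field $T$ has no zeros, since $a>0$. For $\sigma:=DD^ch$, Lemma~\ref{potential} thus gives $Au=-(Du)(T)=\sigma(T,JT)>0$. Applying \eqref{max} twice, we obtain $u>0$ and then $h>0$.

$(ii)$ Any pair $(\Omega,\theta)$ consisting of a positive $(1,1)$-form and a representative of $\mu$ can be written as
\[\Omega=\frac\sigma u,\qquad\theta=\theta_0-\frac{\di u}u=-\frac{Du}u,\]
with $\sigma>0$ and $u>0$ determined up to a common positive constant factor. The lcK condition $\di\Omega=\theta\wedge\Omega$ translates into $D\sigma=0$, and the condition $JT\ip\Omega=-\theta$ into $JT\ip\sigma=Du$. By Lemma~\ref{potential} and $(i)$, the linear map $h\mapsto(DD^ch,Ah)$ is a bijection from $\mathcal{P}_{JT}$ onto the set of positive pairs $(\sigma,u)$ satisfying these two equations.
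\end{proof}

Since $\di_\theta=u^{-1}\circ D\circ u$, the structure \eqref{map} has the positive potential $h/u$. We also recover the theorem of Madani, Moroianu and Pilca in its original form.

\begin{corollary}[{\cite[Theorem 4.11]{mmp}}]\label{original}
In the setting of Theorem~\ref{main}, let $\mathcal{F}_{JT}$ consist of the pairs $(h,\alpha)$, with $h$ a $JT$-invariant real function and $\alpha\in\cH^{0,1}_{JT}$, for which both
\[\sigma:=\di_{\theta_0}\di^c_{\theta_0}h+\partial_{\theta_0}\alpha+\db\bar\alpha\quad\text{and}\quad u:=h\theta_0(T)-T(h)-2\,\mathrm{Re}(\alpha(JT))\]
are positive, and write $u=e^{-f}$. Then $(h,\alpha)\mapsto(e^f\sigma,\theta_0+\di f)$ maps $\mathcal{F}_{JT}$ onto the set of lcK structures with Lee vector field $T$ and Lee class $\mu$. The images of $(h,\alpha)$ and $(\tilde h,\tilde\alpha)$ coincide if and only if, for some constant $c>0$, we have $\alpha=c\tilde\alpha$ and $h-c\tilde h=\mathrm{Im}\,b$ with $b\in\cH^{0,0}_{JT}$.
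\end{corollary}

\begin{proof}
By Lemma~\ref{vanish}, $\alpha$, $\tilde\alpha$ and $b$ can only be zero. Theorem~\ref{main}$(i)$ then shows that $\mathcal{F}_{JT}=\mathcal{P}_{JT}\times\{0\}$, and the statement reduces to Theorem~\ref{main}$(ii)$.
\end{proof}

\begin{remark}
Section~\ref{adapted} also yields the intrinsic description of $\HL$ in \cite[Theorem 4.10]{mmp}, which was not needed above. Let $T_1$ be the Lee vector field of a normalized Vaisman structure. The claim is that a holomorphic field $T$ lies in $\HL$ if and only if $JT$ is Killing for some metric and $T$ is a positive multiple of $T_1$ at each point where $T\in\langle T_1,JT_1\rangle$.

The first condition is necessary by Section~\ref{prel}. Assuming it, take $\theta_0$ from Lemma~\ref{average} with $K=JT$, so that $c:=\theta_0(JT)$ is constant and \eqref{ham} holds for $a:=\theta_0(T)$. The points in the second condition are then the critical points of $a$, and there $T=aT_1-cJT_1$. That condition therefore amounts to $c=0$ and $a>0$. This is necessary by Lemma~\ref{positive}. It is sufficient because it gives $JT\ip\Omega_0=\di a-a\theta_0$, so that $T$ is the Lee vector field of $(\Omega_0/a,\theta_0-\di a/a)$.
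\end{remark}

\end{document}
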